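# Rotating Perfect Fluid Quantum Anisotropic Universe: Unitary Evolution with Tilt and Vorticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unitary evolution in Schutz time is known for anisotropic quantum cosmologies whose fluid is at rest in the homogeneous slices. This paper removes that restriction. All Bianchi class A models are treated, with a non-diagonal metric and a tilted, possibly rotating fluid obeying $P=\alpha\rho$, $-1<\alpha<1$. The Wheeler–DeWitt equation is then nonlinear in the momentum conjugate to time. We show that the fluid energy is an operator monotone function of a suitable power of this momentum, and use this to construct a positive, exactly conserved norm and a self-adjoint Hamiltonian. A wave packet is determined by its value at one instant. In Bianchi IX the construction gives a unitary theory for each fluid angular momentum $j=0,2,3,\dots$

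*PACS numbers: 04.60.Kz, 98.80.Qc*

## 1 Introduction

A quantum model of the early universe needs a time variable and a probability that is conserved in that time. A perfect fluid can supply the first. In Schutz's velocity potential formalism [2,3], a fluid at rest contributes a term linear in one momentum $p_T$ to the Hamiltonian constraint. The Wheeler–DeWitt equation then becomes a Schrödinger equation in the conjugate variable $T$.

Conservation of probability has been more troublesome. Alvarenga *et al* [4] found wave packets of varying norm in Bianchi I. Majumder and Banerjee [1] studied types V and IX. Their type V packet, for $\alpha=-1/3$, has a norm that approaches a constant at late times for one operator ordering. Pal and Banerjee [5,6] then obtained exact unitarity: the Hamiltonian is real and symmetric, so it has self-adjoint extensions. The consequences of such extensions for the singularity are examined in [7].

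None of these papers allows the fluid to be tilted or to rotate. The two potentials that carry vorticity are discarded in [1], and their inclusion is listed as an open direction in [6]. For a moving fluid the constraint is not linear in $p_T$. There is then no Schrödinger operator to extend, and the argument of [6] does not give a conserved norm.

The classical rotating models go back to Ryan [8]; see also [9]. Their asymptotic form near the singularity was quantized in [10]. Brown and Kuchař [11] and Brown and Marolf [12] solve the constraint for the clock momentum before quantizing. For dust this gives the square root of a fourth order operator, or that operator itself after a change of clock. The result is a different quantum equation, with its own ordering problem.

Here we keep the Wheeler–DeWitt equation of second order in the metric and prove that it evolves unitarily in Schutz time. The proof covers every class A type and every $-1<\alpha<1$, and makes no approximation. The key step is an integral representation of the energy of a moving fluid. It is related to the Pick property of Fuss–Catalan generating functions [13]. We combine it with the known method of linearizing eigenvalue-dependent problems by a Krein resolvent formula [14].

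Section 2 contains the construction for class A. Section 3 applies it to the rotating type IX universe, and section 4 discusses its scope.

## 2 Schutz's formalism and quantization of tilted class A models

### 2.1 The super Hamiltonian

The action is that of [1], and constant factors involving the coordinate volume are absorbed in the units $c=\hbar=16\pi G=1$. The metric is

$$ds^2=-n^2dt^2+h_{ij}(\omega^i+n^idt)(\omega^j+n^jdt),\qquad d\omega^i=-\tfrac12\varepsilon_{jkl}c^{li}\omega^j\wedge\omega^k ,\tag{1}$$

where the constant symmetric matrix $c$ fixes the Bianchi type. For these models the homogeneous ADM Hamiltonian yields the correct field equations [15].

Write $h=e^{2\beta_0}g$ with $\det g=1$, and put $V=e^{3\beta_0}$. The matrices $g$ form a five dimensional manifold $\Sigma$, with metric $\frac1{24}\mathrm{tr}[(g^{-1}dg)^2]$ and Laplacian $\Delta$. The gravitational Hamiltonian is

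$$H_g=\frac{e^{-3\beta_0}}{24}\left(-p_0^2+|p|^2+12e^{4\beta_0}U\right),\qquad U=2\,\mathrm{tr}[(cg)^2]-(\mathrm{tr}\,cg)^2 .\tag{2}$$

The gravitational supermomenta $L_i$ generate inner automorphisms of the Bianchi group. In class A these are unimodular, so they fix $\beta_0$ and act on $\Sigma$ by isometries.

We keep the full velocity field $u_\nu\propto\epsilon_{,\nu}+\chi_1\chi_{2,\nu}+\theta S_{,\nu}$. Let $v$ be the speed of the fluid relative to the slices and $\gamma=(1-v^2)^{-1/2}$. With rest mass density $\rho_0$, one has $\rho=\rho_0^{1+\alpha}e^S$ and $p_\epsilon=V\rho_0\gamma$. As in [1,3], set $p_T=p_\epsilon^{1+\alpha}e^S>0$, and denote its value by $E$. The density, and the energy and momentum seen by the normal observers, are

$$\rho=E(V\gamma)^{-(1+\alpha)},\qquad \mathcal E=V\rho\,[(1+\alpha)\gamma^2-\alpha],\qquad |J|=(1+\alpha)V\rho\gamma^2v .\tag{3}$$

In terms of $m=V^\alpha|J|$ and $F=V^\alpha\mathcal E$ this reads

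$$m=(1+\alpha)E\gamma^{1-\alpha}v,\qquad F=E\gamma^{-(1+\alpha)}+mv .\tag{4}$$

For $-1<\alpha<1$, the function $\gamma^{1-\alpha}v$ increases from $0$ to $\infty$ on $0\le v<1$. Hence (4) defines $F(E,m)$ for all $E>0$ and $m\ge0$. The first equation says that the second expression is stationary in $v$, so

$$\partial_EF=\gamma^{-(1+\alpha)},\qquad \partial_mF=v .\tag{5}$$

Thus $F$ is increasing and convex in $E$, with $F(E,0)=E$ and $F(0^+,m)=m$.

The momentum constraint is $J_i=L_i$. Eliminating $J_i$ gives

$$\mathcal H=n\left[H_g+V^{-\alpha}F(p_T,V^\alpha|L|)\right],\qquad |L|^2=h^{ik}L_iL_k .\tag{6}$$

To check (6), use (4) and (5) to compute

$$d\mathcal E=V^{-\alpha}\gamma^{-(1+\alpha)}dp_T+v^idJ_i-\tfrac12V\left[(\rho+P)\gamma^2v^iv^k+Ph^{ik}\right]dh_{ik}.$$

Hamilton's equations for (6) are therefore the ADM equations with perfect fluid stress and comoving shift $n^i=nv^i$. Together with $\mathcal H=0$ and $J_i=L_i$ they are all of Einstein's equations, and the fluid equations follow from the Bianchi identity. The clock runs at the rate $\dot T=nV^{-\alpha}\gamma^{-(1+\alpha)}$.

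### 2.2 The Wheeler–DeWitt equation

Let $\langle\cdot,\cdot\rangle_0$ be the product of $L^2(\mathbb R\times\Sigma)$. Let $M$ be the Friedrichs extension of the nonnegative operator $\hat L_ig^{ik}\hat L_k$ on $C_c^\infty(\Sigma)$. It commutes with $\beta_0$. We put $\hat m=e^{(3\alpha-1)\beta_0}\sqrt M$, and define functions of $\beta_0$ and $\hat m$ by the spectral theorem.

With the convention $p_T\to i\partial_T$ of [1], the quantum constraint is

$$\left[\partial_{\beta_0}^2-\Delta+\xi+12e^{4\beta_0}U+24e^{3(1-\alpha)\beta_0}F(i\partial_T,\hat m)\right]\Psi=0 .\tag{7}$$

Here $\xi$ is any smooth real function on $\mathbb R\times\Sigma$. It accounts for the ordering of the kinetic term, and it may include a cosmological constant. For example, the orderings labelled $(\varrho,\varsigma)$ in [1] give $\xi=-\varrho^2/4$ after a rescaling of $\Psi$.

### 2.3 An integral representation of the fluid energy

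Define

$$q=\begin{cases}2/(1-\alpha),&0\le\alpha<1,\\ 2,&-1<\alpha<0,\end{cases}\qquad b(s,m)=F(s^{1/q},m)-m .\tag{8}$$

**Lemma.** *There is a measurable function $w(\lambda,m)\ge0$, nondecreasing in $\lambda$, such that for all $s>0$ and $m\ge0$*

$$b(s,m)=\int_0^\infty\frac{s\,w(\lambda,m)}{\lambda(\lambda+s)}\,d\lambda .\tag{9}$$

*Proof.* For $m=0$, take $w=\pi^{-1}\sin(\pi/q)\lambda^{1/q}$. For $m>0$ it suffices to treat $m=1+\alpha$. Indeed $F$ is homogeneous of degree one, so we may then put $w(\lambda,m)=\kappa\, w(\lambda/\kappa^q,1+\alpha)$ with $\kappa=m/(1+\alpha)$.

Write $v^2=(1+e^\zeta)^{-1}$ and $u=1-v^2$. Equation (4) becomes

$$2\ln E=\Lambda(\zeta):=(1-\alpha)\zeta+\alpha\ln(1+e^\zeta).$$

We first invert $\Lambda$ on the strip $\Omega=\{0<\mathrm{Im}\,\Lambda<2\pi/q\}$, where $2\pi/q=\pi\min(1,1-\alpha)$. This is trivial for $\alpha=0$, so let $\alpha\ne0$.

On $0<\mathrm{Im}\,\zeta<\pi$ we have $\mathrm{Im}\,u>0$. Hence $\Lambda'=1-\alpha+\alpha u$ has an imaginary part of fixed sign. Integrating $\Lambda'$ along segments shows that $\Lambda$ is injective there.

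On the boundary of this domain $\mathrm{Im}\,\Lambda$ takes only the values $0$, $(1-\alpha)\pi$ and $\pi$. Moreover $|\mathrm{Re}\,\Lambda|\to\infty$ as $\zeta\to i\pi$ or $|\mathrm{Re}\,\zeta|\to\infty$. So the image of $\Lambda$ meets $\Omega$ in a set that is open and closed in $\Omega$. This set is nonempty because $\Lambda'>0$ on the real axis, and hence it is all of $\Omega$.

Since $\ln s=q\Lambda/2$, the function $\zeta(s)$ continues holomorphically from $s>0$ to $\mathrm{Im}\,s>0$. By (5), so does

$$\partial_sb=q^{-1}E^{1-q}u^{(1+\alpha)/2}.$$

In that half plane, $\vartheta_1=\arg u$ and $\vartheta_2=-\arg v^2$ are positive, and

$$\arg E=\tfrac12[(1-\alpha)\vartheta_1+\vartheta_2]<\pi/q,\qquad \arg\partial_sb=\tfrac12(1+\alpha)\vartheta_1-(q-1)\arg E .$$

The last quantity exceeds $-\pi$. It is negative because $(q-1)(1-\alpha)\ge1+\alpha$.

We now use the characterization of Stieltjes functions [16, Ch. 7]. A positive function on $(0,\infty)$ that continues holomorphically to $\mathbb C\setminus(-\infty,0]$, with nonpositive imaginary part in the upper half plane, equals $a+\int_{[0,\infty)}\sigma(d\lambda)/(s+\lambda)$ for some $a\ge0$ and some positive measure $\sigma$.

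For $\partial_sb$ the bound $\partial_sb\le q^{-1}s^{1/q-1}$ forces $a=0$ and $\sigma(\{0\})=0$. Integrate from $b(0^+)=0$ and use

$$\ln(1+s/\lambda_0)=\int_{\lambda_0}^\infty \frac{s\,d\lambda}{\lambda(\lambda+s)} .$$

This gives (9) with $w(\lambda)=\sigma((0,\lambda])$. ∎

For $\alpha\ge0$ the exponent $q$ is the smallest possible. A function of the form (9) is concave in $s$, whereas $F-m$ behaves like $E^{2/(1-\alpha)}$ as $E\to0$ when $m>0$. In particular, no such representation exists in $E$ itself.

### 2.4 Wave packets and their norm

Let $\mathfrak h$ be the completion of $C_c^\infty(\mathbb R\times\Sigma)$ in the product

$$\langle\Psi_1,\Psi_2\rangle=\langle\Psi_1,W\Psi_2\rangle_0,\qquad W=24e^{3(1-\alpha)\beta_0}\,\partial_EF(1,\hat m).\tag{10}$$

Without tilt this is the usual product. Functions of $\beta_0$ and $\hat m$ commute with $W$, so they act on $\mathfrak h$ with the same bounds and adjoints as before. Define

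$$A_0=-W^{-1}\left[\partial_{\beta_0}^2-\Delta+\xi+12e^{4\beta_0}U+24e^{2\beta_0}\sqrt M\right],\qquad B(s)=\frac{b(s,\hat m)}{\partial_EF(1,\hat m)} .\tag{11}$$

The function $1/\partial_EF(1,m)$ grows polynomially in $m$, and $C_c^\infty$ lies in the domain of every power of $M$. So $A_0$ maps $C_c^\infty$ into $\mathfrak h$. It is symmetric and commutes with complex conjugation, and therefore has self-adjoint extensions [17, Theorem X.3]. Fix any one of them, $A$. Equation (7) becomes

$$A\Psi=B(\hat s)\Psi,\qquad \hat s=(i\partial_T)^q .\tag{12}$$

Let $I=[E_1,E_2]\subset(0,\infty)$. A function of $T$ *has energies in $I$* if it is bounded and continuous and its distributional Fourier transform, taken with phases $e^{-iET}$, is supported in $I$.

Suppose $\varphi(E)$ is a bounded operator depending smoothly on $E$ near $I$. Then $\varphi(i\partial_T)$ acts on such functions by convolution with the Fourier transform of $\varphi$, cut off outside a neighbourhood of $I$. The result does not depend on the cutoff, and products of symbols correspond to products of operators. A *wave packet* is a function $\Psi:\mathbb R\to\mathfrak h$ with energies in some $I$ that takes values in $D(A)$ and satisfies (12).

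Put $G(\lambda)=[w(\lambda,\hat m)/\partial_EF(1,\hat m)]^{1/2}$. Convexity of $F$ and the Lemma give

$$B(1)=\int_0^\infty\frac{G^2\,d\lambda}{\lambda(\lambda+1)}\le1,\qquad B'(1)=\int_0^\infty\frac{G^2\,d\lambda}{(\lambda+1)^2}=\frac1q .$$

Each $G(\lambda)$ is bounded, since $G^2$ is nondecreasing. For $z\notin(-\infty,0]$, the quantity $|\lambda+z|$ is comparable to $\lambda+1$. Thus (9) extends $B$ to a bounded holomorphic function of $z$.

Let $\mathfrak K=L^2((0,\infty),d\lambda;\mathfrak h)$, and define $\Gamma(z):\mathfrak h\to\mathfrak K$ by $\Gamma(z)\psi=G(\lambda)\psi/(\lambda+z)$. This map is bounded and bounded below. By (9),

$$\Gamma(\bar z)^*\Gamma(z')=\frac{B(z)-B(z')}{z-z'} .\tag{13}$$

To a wave packet we associate

$$\Phi=\left(q\,\hat s^{\,1-1/q}\right)^{1/2}\Gamma(\hat s)\Psi,\qquad \mathcal N=\|\Phi(T)\|^2_{\mathfrak K}.\tag{14}$$

**Theorem.** *Let $-1<\alpha<1$. Take any class A type, any $\xi$ and any self-adjoint extension $A$. There are a closed subspace $\mathfrak K_+\subset\mathfrak K$ and a positive self-adjoint operator $\hat H$ on it with the following properties.*

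*(i) For each $I$, the map $\Psi\mapsto\Phi(0)$ is a bijection from the wave packets with energies in $I$ onto the spectral subspace of $\hat H$ for $I$. Moreover $\Phi(T)=e^{-iT\hat H}\Phi(0)$. Hence $\mathcal N$ is positive definite and exactly conserved.*

*(ii) There are constants $C_1,C_2>0$, depending only on $\alpha$ and $I$, such that $C_1\mathcal N\le\|\Psi(T)\|^2\le C_2\mathcal N$ for every real $T$. In particular, $\Psi$ at one instant determines the packet.*

*(iii) The spectrum of $\hat H$ is unbounded above. Thus $\mathfrak K_+$ is infinite dimensional, and nonzero packets exist with arbitrarily high energy.*

*(iv) The norm is the time average*

$$\mathcal N=\lim_{R\to\infty}\frac1{2R}\int_{-R}^R\left\langle\Psi,\frac{\partial_EF(i\partial_T,\hat m)}{\partial_EF(1,\hat m)}\Psi\right\rangle dT .\tag{15}$$

*When $\hat m=0$, one has $\mathcal N=\|\Psi(T)\|^2$, and $\hat H$ is unitarily equivalent to the positive part of $A$.*

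*Proof.* **Step 1: a self-adjoint operator.** Say that $X\in\mathfrak K$ belongs to $D(Z)$ if there is a $\psi\in D(A)$ such that

$$ZX:=G(\lambda)\psi-\lambda X\in\mathfrak K,\qquad (A-B(1))\psi=\Gamma(1)^*(ZX-X).$$

If $\psi\neq0$, then $\|G(\lambda)\psi\|$ is nondecreasing and not identically zero, so $G\psi\notin\mathfrak K$. Therefore $X$ determines $\psi$, and we write $\psi=\tau X$.

Fix $z\notin(-\infty,0]$. The statement "$X\in D(Z)$, $\tau X=\psi$ and $(Z-z)X=f$" is equivalent to

$$X=\Gamma(z)\psi-\frac f{\lambda+z},\qquad (A-B(z))\psi=\Gamma(\bar z)^*f .\tag{16}$$

The first equation rearranges the definition of $Z$. Inserting it and using (13) gives

$$\Gamma(1)^*\big(f+(z-1)X\big)=(B(z)-B(1))\psi+\Gamma(\bar z)^*f ,$$

which converts the condition on $\psi$ into the second equation.

By (13), $\mathrm{Im}\,B(z)=(\mathrm{Im}\,z)\,\Gamma(z)^*\Gamma(z)$. For nonreal $z$, both $A-B(z)$ and its adjoint are therefore bounded below, and $A-B(z)$ has a bounded inverse. Equations (16) then show that $Z-z$ is bijective, with

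$$(Z-z)^{-1}=-\frac1{\lambda+z}+\Gamma(z)\,(A-B(z))^{-1}\,\Gamma(\bar z)^* .$$

The adjoint of this bounded operator is $(Z-\bar z)^{-1}$, which is injective. Hence $D(Z)$ is dense and $Z$ is self-adjoint.

Let $\mathfrak K_+$ be the spectral subspace of $Z$ for $(0,\infty)$, and put $\hat H=Z^{1/q}$ on it. Write $\mathfrak K_I$ for the spectral subspace of $\hat H$ for $I$.

**Step 2: two bounds on $\tau$.** Take $z=s>0$ in (16) and pair the first equation with $f=(Z-s)X$. This gives

$$\langle X,(Z-s)X\rangle=\langle\psi,(A-B(s))\psi\rangle-\|(\lambda+s)^{-1/2}f\|^2 .\tag{17}$$

Let $X\in\mathfrak K_I$ and $s=E_1^q/2$. The left side is at least $s\|X\|^2$. The right side is at most

$$|\langle\psi,\Gamma(s)^*f\rangle|\le E_2^q\,\|\Gamma(s)\|\,\|\psi\|\,\|X\| .$$

In the other direction, (16) at $z=1$ gives

$$q^{-1/2}\|\psi\|=\|\Gamma(1)\psi\|\le\|X\|+\|(Z-1)X\| .$$

Since $\|\Gamma(s)\|\le q^{-1/2}\max(1,1/s)$, the norms $\|\tau X\|$ and $\|X\|$ are equivalent on $\mathfrak K_I$, with constants depending only on $\alpha$ and $I$.

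**Step 3: the correspondence.** Let $X(T)=e^{-iT\hat H}X_0$ with $X_0\in\mathfrak K_I$, and put $\Psi=\tau X$. Both functions have energies in $I$, and $ZX=\hat sX$. The first equation of (16) at $z=1$ reads

$$\Gamma(1)\Psi=\frac{\lambda+\hat s}{\lambda+1}X .$$

Multiplication by $(\lambda+s)/(\lambda+1)$ is bounded, boundedly invertible and smooth in $s>0$. Hence $X=\Gamma(\hat s)\Psi$. By (13), the second equation of (16) becomes

$$(A-B(1))\Psi=(\hat s-1)\Gamma(1)^*\Gamma(\hat s)\Psi=(B(\hat s)-B(1))\Psi ,$$

which is (12).

Conversely, let $\Psi$ be a wave packet with energies in $I$, and put $X=\Gamma(\hat s)\Psi$. The same two identities show that (16) holds at $z=1$ with $f=(\hat s-1)X$. So $X(T)\in D(Z)$, $\tau X=\Psi$ and $ZX=\hat sX$.

Let $\Pi$ be the spectral projection of $Z$ for a compact set disjoint from $[E_1^q,E_2^q]$. On its range, $Z-E^q$ is bounded and invertible for $E$ near $I$. Thus $\Pi X=0$, and it follows that $X(T)\in\mathfrak K_I$. On $\mathfrak K_I$ we have

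$$Z-E^q=D(E)(\hat H-E),\qquad D(E)=q\int_0^1\big(r\hat H+(1-r)E\big)^{q-1}dr ,$$

where $D(E)$ is smooth and invertible. Therefore $i\partial_TX=\hat HX$.

Finally, $\Phi=(q\hat H^{q-1})^{1/2}X$, and this factor is bounded and boundedly invertible on $\mathfrak K_I$. This proves (i). Step 2 then gives (ii).

**Step 4: existence of states.** Fix $s\ge1$. There is a $\psi\in C_c^\infty$ with $\langle\psi,(A-B(s))\psi\rangle>0$. Indeed, multiplying a nonzero test function by $e^{ik\beta_0}$ makes this form grow like $k^2$.

Put $y=(A-B(s))\psi$. For $s'>s$ define

$$Q=\Gamma(s)^*\Gamma(s')=\frac{B(s')-B(s)}{s'-s},\qquad f=\Gamma(s')Q^{-1}y .$$

Convexity of $F$ gives $B(s')-B(s)\ge s'^{1/q}-s^{1/q}$, so $Q$ is invertible. Since $\Gamma(s)^*f=y$, equation (16) defines an $X\in D(Z)$. Using $\lambda+s'\ge s'$,

$$\|(\lambda+s)^{-1/2}f\|^2\le\frac{\langle y,Q^{-1}y\rangle}{s'}\le\frac{\|y\|^2}{s'^{1/q}-s^{1/q}} .$$

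For large $s'$, (17) gives $\langle X,(Z-s)X\rangle>0$. So $Z$ has spectrum above every $s\ge1$, which proves (iii).

**Step 5: the time average.** We have $\Phi=\varphi(i\partial_T)\Psi$ with $\varphi(E)=(qE^{q-1})^{1/2}\Gamma(E^q)$. By (13),

$$\varphi(E)^*\varphi(E)=\frac{\partial_EF(E,\hat m)}{\partial_EF(1,\hat m)} .$$

Average $\|\Phi\|^2$ over $[-R,R]$ and move one convolution to the other side of the product. The error is $O(1/R)$, because the kernel decays rapidly and $\Psi$ is bounded. This proves (15).

If $\hat m=0$, then (12) is $i\partial_T\Psi=A\Psi$ and $\varphi^*\varphi=1$. The last assertion follows from the spectral theorem for $A$. ∎

In (15) the denominator cancels the same factor in $W$. So $\mathcal N$ depends neither on $q$ nor on the reference energy $E=1$. Statement (ii) is in the spirit of the Virozub–Matsaev theory of monotone operator functions [18], although the proof above does not use that theory.

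### 2.5 Probabilities and the volume

The operator $V$ acts on $\mathfrak K$ pointwise in $\lambda$. For a nonzero packet and a Borel set $\mathcal B\subset(0,\infty)$, the number $\|1_{\mathcal B}(V)\Phi(T)\|^2/\mathcal N$ is a probability. Its total is one at every $T$.

The projections $1_{(0,\delta)}(V)$ tend strongly to zero as $\delta\to0$, and $\{\Phi(T):|T|\le T_0\}$ is compact. The probability of $V<\delta$ therefore tends to zero uniformly for $|T|\le T_0$. Hence $\langle V\rangle$ has a positive lower bound on every bounded time interval.

The same argument applies if expectation values are defined, as in [1], by dividing by $\|\Psi(T)\|^2$. By (ii), that denominator can neither vanish nor diverge.

Equation (17) with $s=E_1^q/2$ also gives $\langle\Psi(T),A\Psi(T)\rangle>0$ at every instant. This is the quantum form of the inequality $\mathcal E>|J|$, which says that the fluid moves more slowly than light.

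## 3 Quantization of the rotating Bianchi IX cosmological model

Now $c$ is the identity matrix, $U\ge-3$, and the $L_i$ generate the rotations $g\mapsto RgR^{\mathsf T}$. A tilted fluid in this model necessarily has vorticity [19].

Let $\xi$ be rotation invariant. All operators of section 2 then preserve each sector $\sum_i\hat L_i^2=j(j+1)$, and so does complex conjugation. The Theorem holds, with the same proof, in every nonzero sector.

The functions in sector $j$ are the components of maps $\Psi$ into $\mathbb C^{2j+1}$ satisfying $\Psi(RgR^{\mathsf T})=D^j(R)\Psi(g)$. On these maps $M$ is multiplication by the smooth matrix $g^{ik}\mathsf J_i\mathsf J_k$, where $\mathsf J_i$ are the spin $j$ matrices. It is zero for $j=0$ and positive definite for $j>0$.

The value $\Psi(g)$ must be invariant under half turns about the three principal axes of $g$. When the eigenvalues of $g$ are distinct, this is the only restriction. A half turn has character $(-1)^j$, so the invariant subspace has dimension

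$$d_j=\tfrac14\left[2j+1+3(-1)^j\right].$$

This vanishes only for $j=1$, a selection rule familiar from Bohr's collective model of nuclei [20]. Each of $j=0,2,3,\dots$ thus carries a unitary theory with an infinite dimensional Hilbert space. The sector $j=0$ is the untilted model, and all the others rotate.

One may ask whether rotation, or a choice of ordering, makes the extension unique. The following result shows that it does not for constant $\xi\ge0$.

**Proposition.** *Let $\xi\geq0$ be constant and $j\ne1$. In sector $j$, both deficiency indices of $A_0$ are infinite.*

*Proof.* With primes denoting $\partial_{\beta_0}$, the equation $A_0\Psi=0$ is the wave equation

$$\Psi''+\mathcal A\Psi=36e^{4\beta_0}\Psi,\qquad \mathcal A=-\Delta+\xi+12e^{4\beta_0}(U+3)+24e^{2\beta_0}\sqrt M .$$

Here $\mathcal A\ge0$ is nondecreasing in $\beta_0$, and its potential is a smooth matrix. Smooth compactly supported data at $\beta_0=0$ in sector $j$ give a smooth solution with compact support on each slice.

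Use the norm and product of $L^2(\Sigma)$ on slices, and set $Y^2=\|\Psi'\|^2+\langle\Psi,\mathcal A\Psi\rangle$. Then $(Y^2)'\ge-72e^{4\beta_0}Y\|\Psi\|$. For $\beta_0<0$ this yields

$$Y(\beta_0)\le Y(0)+36\int_{\beta_0}^0e^{4x}\|\Psi(x)\|\,dx,\qquad \|\Psi(x)\|\le\|\Psi(0)\|+|x|\max_{[x,0]}Y .$$

By Gronwall's inequality $Y$ is bounded, so $\|\Psi(\beta_0)\|=O(|\beta_0|)$ as $\beta_0\to-\infty$.

Let $\eta(\beta_0)$ be real and smooth, equal to $1$ for $\beta_0\le0$ and to $0$ for $\beta_0\ge1$. Since $W\le24e^{3(1-\alpha)\beta_0}$, the function $\eta\Psi$ lies in $\mathfrak h$. It lies in $D(A_0^*)$, with $A_0^*\eta\Psi=-W^{-1}(2\eta'\Psi'+\eta''\Psi)$. The quantity $\mathrm{Im}\langle\Psi,\Psi'\rangle_{L^2(\Sigma)}$ is independent of $\beta_0$, so

$$\mathrm{Im}\langle\eta\Psi,A_0^*\eta\Psi\rangle_{\mathfrak h}=\mathrm{Im}\langle\Psi(0),\Psi'(0)\rangle_{L^2(\Sigma)} .$$

The data $\Psi'(0)=\pm i\Psi(0)$ give infinite dimensional subspaces on which this form is positive or negative definite. By von Neumann's decomposition of $D(A_0^*)$, both deficiency spaces are infinite dimensional. ∎

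### 3.1 $\alpha=0$ (Dust)

Here $q=2$, $\hat m^2=\hat L_ih^{ik}\hat L_k$, and

$$F=\sqrt{E^2+m^2},\qquad w(\lambda,m)=\frac1\pi\sqrt{\max(\lambda-m^2,0)} .$$

The time $T$ is the proper time of the dust. The variable $s=E^2$ is the momentum in which the dust constraint can be solved without a square root [12].

By (13) and (14), the conserved norm pairs the Fourier components of $\Psi$ at energies $E$ and $E'$, in the product $\langle\cdot,\cdot\rangle_0$, through the kernel

$$\frac{48\,V\sqrt{EE'}}{\sqrt{E^2+\hat m^2}+\sqrt{E'^2+\hat m^2}} .$$

### 3.2 $\alpha=\pm\frac13$ (Radiation and Strings)

For radiation, $q=3$, and $\hat m=\sqrt M$ does not depend on the volume. Equation (4) becomes

$$s=\frac{27m^3}{64}\,\frac{1-v^2}{v^3},\qquad F=\frac{m(3+v^2)}{4v}.$$

For $\alpha=-1/3$ we have $q=2$. When $j=0$, the weight $W$ is proportional to $e^{4\beta_0}$, the weight used in [1]. In both cases the Theorem applies without any need to solve (7).

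### 3.3 $\alpha=1$ (Stiff Matter)

Now (4) gives $m=2Ev$ and $F=E+m^2/(4E)$. The speed reaches that of light at $m=2E$, and for larger $m$ there is no fluid state. Since $\hat m$ is unbounded in every rotating sector, $F(E,\hat m)$ has no definition in terms of fluid states there. Continuing the formula makes $F$ decrease with $E$, which is incompatible with (9). The bound $\alpha<1$ is thus the natural limit of the construction.

## 4 Discussion

Majumder and Banerjee [1] found a norm that becomes constant asymptotically, for one fluid and one ordering. Pal and Banerjee [5,6] obtained exact conservation for fluids at rest. The Theorem gives exact conservation for all six metric components of every class A model, with arbitrary tilt and vorticity and any $-1<\alpha<1$. For this range it answers the question about rotation raised in [6]. When the tilt vanishes, it returns the usual norm and the positive energy part of the usual Hamiltonian.

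Several matters remain open. The evolution depends on a self-adjoint extension, and the Proposition shows that in type IX this choice cannot be avoided for constant $\xi\ge0$. The lower bound on the expected volume holds on each bounded time interval. We have not proved a bound uniform in $T$, or that curvature has finite expectation values.

Tilted class B models, including tilted type V, are not covered, because the homogeneous variational principle generally fails for class B [15]. A rotating stiff fluid would need a treatment that allows the flow to become null.
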